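\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{indentfirst}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{Metrizable and Polish Liftings of Mundici Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jia, Zhao, and Yang represented every topological MV-algebra as the unit interval of a topological $\ell$-group. Their group need not be metrizable, even for a compact metrizable algebra. We prove that the group can always be chosen with the same character, density, and weight as the algebra, and that every completely metrizable MV-algebra is the unit interval of a completely metrizable $\ell$-group of the same weight. In particular, the Polish MV-algebras are exactly the unit intervals of Polish $\ell$-groups. Local convexity is not assumed. We determine when the unit can be kept strong, show that the representation of complete algebras in complete groups fails at weight $\aleph_1$, and prove that the unit-interval functor on Polish $\ell$-groups is a localization without a section.
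\end{abstract}

\section*{Introduction}

Chang's MV-algebras~\cite{Chang} are the algebraic models of {\L}ukasiewicz logic. By Mundici equivalence~\cite{Mundici}, each of them is the interval $[0,u]$ of an essentially unique abelian lattice-ordered group ($\ell$-group) with strong unit $u$.

Topological MV-algebras were introduced by Hoo~\cite{Hoo}, and Weber~\cite{Weber} showed that their topology is determined by the neighbourhoods of zero. Xie and Yang~\cite{XY} recently equipped each of them with a compatible uniformity and deduced that the first countable $T_0$ algebras are metrizable.

Jia and Yang~\cite{JY} gave a criterion for the topology of an MV-algebra to extend to its Mundici group. Jia, Zhao, and Yang~\cite{JZY} then proved that the criterion always holds, so that every topological MV-algebra is the unit interval of a topological $\ell$-group. A note in their paper reports an independent proof by Meng, Shen, and Zhang, which we know only through that note.

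The topology constructed in~\cite{JY,JZY} is the finest possible one, and it can lose the countability properties of the algebra. For the Hilbert cube $[0,1]^{\N}$ it is the strict topology of $\ell^\infty$, which is not metrizable, although the same algebra is the unit interval of the Polish $\ell$-group $\R^{\N}$. This leads to the \emph{metrizable lifting question}:

\medskip
\emph{Is every metrizable MV-algebra the unit interval of a metrizable $\ell$-group?}
\medskip

\noindent Asking for completeness as well gives the \emph{Polish lifting question}:

\medskip
\emph{Is every Polish MV-algebra the unit interval of a Polish $\ell$-group?}
\medskip

For totally ordered algebras, Jia and Yang~\cite{JY} obtained an equivalence of categories and a metrization theorem. For locally order-convex algebras one can use the sets $\{g:|g|\wedge u\in U\}$, familiar from unbounded topologies on vector lattices~\cite{Taylor}. The lattice operations are then uniformly continuous and extend to the completion. This argument is unavailable in general: $\oplus$ is uniformly continuous only in the locally order-convex case, and the completion of a topological MV-algebra need not be an MV-algebra~\cite{XY}. The interval $[0,1]$ of the Sobolev space $W^{1,2}(0,1)$ is a natural Polish algebra that is not locally order-convex.

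\medskip
\noindent\textbf{This paper.}
We answer both questions affirmatively. We first refine the neighbourhood construction of~\cite{JZY} to show that a large family of piecewise affine maps is equicontinuous at zero. This property alone makes the lattice operations continuous everywhere, and it survives passage to a suitable topology of small character. To complete the group, we wind it onto ``circle groups'' that are closed subspaces of finite powers of the algebra. They control the periodic piecewise affine maps, and equicontinuity controls the error in approximating the positive part by such maps.

\medskip
\noindent\textbf{Main results.}
\begin{itemize}
\item \emph{Liftings of optimal size.}
Every topological MV-algebra is the unit interval of a topological $\ell$-group with strong unit that has the same character, density, and weight (Theorem~\ref{thm:small}). This strengthens the representation theorem of~\cite{JZY}.

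\item \emph{Complete and Polish liftings.}
Every completely metrizable MV-algebra is the unit interval of a completely metrizable $\ell$-group of the same weight, in which the Mundici group is dense (Theorem~\ref{thm:polish}).

\item \emph{Sharpness.}
The unit of such a group can be strong exactly when $\{a:a\odot a=0\}$ is a neighbourhood of zero (Theorem~\ref{thm:strong}). There is a uniformly complete MV-algebra of weight $\aleph_1$ that does not embed into the unit interval of any complete topological $\ell$-group (Theorem~\ref{thm:aleph1}).

\item \emph{The categorical form.}
No functor chooses metrizable liftings, even for Polish Boolean algebras (Theorem~\ref{thm:nofunctor}). Nevertheless, Polish MV-algebras form a localization of the category of Polish $\ell$-groups with unit (Theorem~\ref{thm:localization}).
\end{itemize}

Section~\ref{sec:prelim} collects the background, and Section~\ref{sec:lifting} proves the two representation theorems. Section~\ref{sec:sharp} treats strong units, non-metrizable algebras, functoriality, and two applications. Section~\ref{sec:conclusion} records what remains open.

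\section{Preliminaries}\label{sec:prelim}

Our reference for MV-algebras is~\cite{CDM}. All $\ell$-groups are abelian. A \emph{topological MV-algebra} has continuous operations $\oplus$ and $\neg$, and a \emph{topological $\ell$-group} has continuous group and lattice operations. Separation is assumed only when stated. Expressions such as ``Polish MV-algebra'' and ``metrizable $\ell$-group'' always include these continuity requirements.

Let $u\geq0$ be an element of an $\ell$-group $H$. The \emph{unit interval} $\Gamma(H,u)=[0,u]$ is an MV-algebra under $a\oplus b=(a+b)\wedge u$ and $\neg a=u-a$, with $a\odot b=(a+b-u)^+$ and $a\ominus b=(a-b)^+$. If $H$ is a topological $\ell$-group, we give $[0,u]$ the subspace topology. Then
\[
r(g):=g^+\wedge u
\]
is a continuous retraction onto $[0,u]$, which is therefore closed when $H$ is Hausdorff. We write $H_u=\{g:|g|\leq nu\text{ for some }n\}$ and call $u$ a \emph{strong unit} if $H_u=H$.

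\begin{theorem}[Mundici equivalence, \cite{Mundici}]
Every MV-algebra $A$ is isomorphic to $\Gamma(G,u)$ for an $\ell$-group $G$ with strong unit $u$, called its Mundici group. Every MV-homomorphism $\varphi$ extends uniquely to a unit-preserving $\ell$-homomorphism $\Xi(\varphi)$ of Mundici groups, and $\Xi(\varphi)$ is injective if $\varphi$ is.
\end{theorem}

\begin{definition}
A \emph{lifting} of a topological MV-algebra $A$ is a topology on its Mundici group that makes it a topological $\ell$-group and induces the given topology on $A=[0,u]$.
\end{definition}

If $A=\Gamma(H,u)$ for a topological $\ell$-group $H$, then $H_u$ is the Mundici group of $A$, and its subspace topology is a lifting.

An \emph{$\ell$-term} is a term in $+,-,\vee,\wedge,0,u$. The following standard principle reduces our algebraic computations to real numbers.

\begin{lemma}\label{lem:transfer}
Suppose that a finite system of equations between $\ell$-terms implies a further such equation in $(\R,1)$. Then it does so in every $\ell$-group $G$ with strong unit $u$.
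\end{lemma}

\begin{proof}
Such implications pass to products and subalgebras. If $G\neq0$, then $G$ is a subdirect product of nonzero totally ordered groups, in each of which $u>0$. Each factor embeds into its divisible hull. By quantifier elimination for divisible ordered abelian groups~\cite[Section~3.1]{Marker}, this hull with the constant $u$ is elementarily equivalent to $(\R,1)$.
\end{proof}

Non-strict inequalities count as equations here, so premises such as $|g|\leq nu$ are allowed.

\begin{lemma}[{\cite[Lemma~3.1.9]{CDM}}]\label{lem:affine}
For integers $m_0,\ldots,m_p$, the map
$(a_1,\ldots,a_p)\mapsto r(m_0u+m_1a_1+\cdots+m_pa_p)$
on $[0,u]^p$ is given by an MV-term.
\end{lemma}

The cited statement concerns $[0,1]$, and Lemma~\ref{lem:transfer} gives the general case.

We write $\chi$, $d$, and $w$ for character, density, and weight, all taken to be at least $\aleph_0$. A topological group satisfies $w=\chi\cdot d$, and it is metrizable if it is Hausdorff and first countable. An abelian topological group is \emph{complete} if it is Hausdorff and its Cauchy nets converge. Every Hausdorff abelian group $G$ is dense in a complete one, its completion $\widehat G$; see~\cite{AT}. A continuous map $G\to\widehat G$ that takes Cauchy nets to Cauchy nets extends continuously to $\widehat G$.

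\begin{theorem}[Klee \cite{Klee}]\label{thm:klee}
An abelian topological group whose underlying space is completely metrizable is complete.
\end{theorem}

Following~\cite{XY}, a Hausdorff topological MV-algebra is \emph{canonically complete} if it is complete for the compatible uniformity with basic entourages
\begin{equation}\label{eq:entourage}
\{(a,b):a\ominus b\in U,\ b\ominus a\in U\},
\end{equation}
where $U$ ranges over the zero-neighbourhoods.

\section{Metrizable and complete liftings of Mundici equivalence}\label{sec:lifting}

Throughout this section $A=[0,u]$ is a topological MV-algebra with Mundici group $(G,u)$. For $U\subseteq A$ put $U^\triangle=\{g\in G:g^+,g^-\in U\}$. For sets $E_i\subseteq G$ containing $0$ put
\[
\sum_iE_i=\bigcup_{N\geq1}(E_1+\cdots+E_N).
\]
The result that we strengthen is the following.

\begin{theorem}[{\cite[Theorem~2.11]{JZY}}]\label{thm:JZY}
The sets $\sum_iU_i^\triangle$, where the $U_i$ are zero-neighbourhoods of $A$, form a basis at zero for a lifting of $A$.
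\end{theorem}

We shall not assume this theorem; it follows from Propositions~\ref{prop:canonical-tame} and~\ref{prop:tame-lifting}. As in~\cite{JZY}, we cut elements of $G$ into layers, in the manner of Mundici's good sequences. For $n\geq1$ and $k\in\Z$ put
\[
B_n=[-nu,nu],\qquad L_k(g)=r(g-ku),\qquad \lambda_k(g)=L_k(g)-L_k(0).
\]
If $g\in B_n$, then $\lambda_k(g)=0$ unless $-n\leq k<n$, and Lemma~\ref{lem:transfer} gives
\begin{equation}\label{eq:layers}
g=\sum_{k=-n}^{n-1}\lambda_k(g)=\sum_{k=-n}^{n-1}L_k(g)-nu.
\end{equation}
The \emph{layer topology} on $B_n$ is the coarsest topology for which all maps $L_k:B_n\to A$ are continuous. With these topologies $B_n$ is a subspace of $B_{n+1}$. On $B_1$ the only layers that can vary are $L_0(g)=g^+$ and $L_{-1}(g)=u-g^-$. Hence $A$ inherits its original topology, and the sets $U^\triangle$ form a basis of
\[
\E:=\text{the filter of neighbourhoods of $0$ in $B_1$}.
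\]

\begin{lemma}\label{lem:bounded}
Every map $B_n^p\to B_m$ given by an $\ell$-term is continuous for the layer topologies. Every lifting of $A$ induces the layer topology on each $B_n$.
\end{lemma}

\begin{proof}
Let $g,h\in B_n$. By~\eqref{eq:layers} and Lemma~\ref{lem:affine}, $L_k(g+h)$ and $L_k(-g)$ are MV-term functions of the layers of $g$ and $h$. Moreover, $L_k$ preserves $\vee$ and $\wedge$. The first assertion follows by induction on terms. In a lifting the maps $L_k$ are continuous, and~\eqref{eq:layers} recovers $g\in B_n$ continuously from its layers.
\end{proof}

The sets $\sum_iE_i$ with $E_i\in\E$ form a basis at zero for a group topology $\tau_G$. Indeed, if $F_i\in\E$ is symmetric and $F_i\subseteq E_{2i-1}\cap E_{2i}$, then $\sum_iF_i-\sum_iF_i\subseteq\sum_iE_i$. This is the \emph{canonical topology} of Theorem~\ref{thm:JZY}.

We let a function $f:\Z\to\Z$ act on $G$ by
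\begin{equation}\label{eq:calculus}
f(g):=f(0)u+\sum_{k\in\Z}\bigl(f(k+1)-f(k)\bigr)\lambda_k(g).
\end{equation}
This expression is additive in $f$, and on each $B_n$ it is an $\ell$-term in $g$. For $(G,u)=(\R,1)$ it is the piecewise affine interpolation of $f$. By Lemma~\ref{lem:transfer}, identities between such expressions can therefore be checked in $\R$. Put
\[
\begin{aligned}
\Phi&=\{f:\Z\to\Z\;:\;f(0)=0,\ |f(k+1)-f(k)|\leq1\text{ for all }k\},\\
\Phi_1&=\{f\in\Phi:|f|\leq1\}.
\end{aligned}
\]
Every $f\in\Phi$ satisfies $|f(g+h)-f(g)|\leq|h|$, and every $f\in\Phi_1$ maps $G$ into $B_1$. The maps $\lambda_k$, $g\mapsto g^+$, $g\mapsto(g-nu)^+$, and
\[
c_n(g):=(g\wedge nu)\vee(-nu),\qquad t_n(g):=g-c_n(g)
\]
are all given by members of $\Phi$.

\begin{definition}
A group topology $\sigma$ on $G$ is \emph{tame} if
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item the traces on $B_1$ of its zero-neighbourhoods are exactly the members of $\E$;
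\item for each zero-neighbourhood $V$ there is a zero-neighbourhood $W$ such that $f(W)\subseteq V$ for all $f\in\Phi$.
\end{enumerate}
\end{definition}

To prove that $\tau_G$ is tame we need an estimate that is uniform in $f$. For $E\in\E$ put
\[
D(E)=\{g\in G:f(g)\in E\text{ for all }f\in\Phi_1\}.
\]
Then $0\in D(E)$, and $D(E)\cap B_1\subseteq E$ because $c_1\in\Phi_1$.

\begin{lemma}\label{lem:increment}
For every $E\in\E$ there is $E'\in\E$ such that, for all $g\in D(E')$, $h\in E'$, and $f\in\Phi$,
\[
f(g+h)-f(g)\in E\qquad\text{and}\qquad g+h\in D(E).
\]
\end{lemma}

\begin{proof}
Sort the integers $k$ with $f(k+1)\neq f(k)$ by their residue modulo $6$ and by the sign of $f(k+1)-f(k)$. By~\eqref{eq:calculus}, $f(g+h)-f(g)$ is a signed sum of twelve expressions
\[
\Delta_K(g,h)=\sum_{k\in K}\bigl(L_k(g+h)-L_k(g)\bigr),
\]
where each $K$ lies in one residue class. For such a $K$, define $\rho,\eta:\Z\to\Z$ around each $k\in K$ by
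\[
\begin{array}{c|cccccc}
j&k-2&k-1&k&k+1&k+2&k+3\\ \hline
\rho(j)&-1&-1&0&1&2&2\\
\eta(j)&0&1&1&1&1&0
\end{array}
\]
and put $\rho=-1$, $\eta=0$ elsewhere. We claim that, for $h\in B_1$,
\begin{equation}\label{eq:theta}
\begin{gathered}
\Delta_K(g,h)=\Theta(\rho(g),\eta(g),h),\\
\text{where}\quad
\Theta(p,q,h)=\bigl((r(p+h)-r(p))\wedge q\bigr)\vee(-q).
\end{gathered}
\end{equation}
It suffices to take $g$ and $h$ real. If $g\in[k-1,k+2]$ with $k\in K$, then $\rho(g)=g-k$ and $\eta(g)=1$, and both sides equal $L_k(g+h)-L_k(g)$. For any other $g$ the left side is zero. So is the right side, since either $\eta(g)=0$, or $\rho(g)\in\{-1,2\}$ and hence $r(\rho(g)+h)=r(\rho(g))$. This proves~\eqref{eq:theta}.

Put $a=\rho(0)$ and $b=\eta(0)$. Then $\eta-b\in\Phi_1$, and
\[
\rho-a=\sum_{j=1}^3\bigl(\mathbf 1_{\{\rho-a\geq j\}}-\mathbf 1_{\{\rho-a\leq-j\}}\bigr)
\]
is a sum of six members of $\Phi_1$. Thus, for any $E'\in\E$, $g\in D(E')$, and $h\in E'$,
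\[
\Delta_K(g,h)=\Theta(au+y_1+\cdots+y_6,\ bu+y_7,\ h)
\]
with $y_1,\ldots,y_7\in E'$, $a\in\{-1,0,1,2\}$, and $b\in\{0,1\}$.

Consequently $f(g+h)-f(g)$ is the value, at a tuple from $E'$, of one of \emph{finitely many} $\ell$-terms. This list of terms does not depend on $f$, $g$, or $E'$, and each of them vanishes at the zero tuple. Since $f(g+h)-f(g)\in B_1$, Lemma~\ref{lem:bounded} gives the first conclusion for all sufficiently small $E'$.

For the second, choose $E''\in\E$ with $(E''+E'')\cap B_1\subseteq E$, and take $E'\subseteq E''$ satisfying the first conclusion for $E''$. For $f\in\Phi_1$ we obtain $f(g+h)\in(f(g)+E'')\cap B_1\subseteq E$.
\end{proof}

The backward induction in the next proof is modelled on~\cite[Propositions~2.9 and~2.10]{JZY}.

\begin{proposition}\label{prop:canonical-tame}
The canonical topology is tame.
\end{proposition}

\begin{proof}
Fix $E,E_1,E_2,\ldots\in\E$. Put $F_0=E$, and recursively let $F_i$ be the set that Lemma~\ref{lem:increment} provides for $E_i\cap F_{i-1}$. Take $g=h_1+\cdots+h_N$ with $h_i\in F_i$, and put $g_i=h_{i+1}+\cdots+h_N$. Then $g_N=0\in D(F_N)$. If $g_i\in D(F_i)$ and $i\geq1$, the lemma gives
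\[
g_{i-1}\in D(F_{i-1}),\qquad f(g_{i-1})-f(g_i)\in E_i\quad(f\in\Phi).
\]
Hence $g=g_0\in D(E)$, and telescoping gives $f(g)\in\sum_iE_i$ for all $f\in\Phi$. The latter fact is (T2). The former shows that $B_1\cap\sum_iF_i\subseteq E$. Since also $E_1\subseteq B_1\cap\sum_iE_i$, condition (T1) holds.
\end{proof}

\begin{proposition}\label{prop:tame-lifting}
Every tame topology $\sigma$ is a lifting of $A$. It is Hausdorff if $A$ is $T_0$.
\end{proposition}

\begin{proof}
Let $(h_\alpha)$ be a net in $B_n$. By (T2) and~\eqref{eq:layers}, it tends to $0$ in $\sigma$ if and only if each net $(\lambda_k(h_\alpha))$ does. By Lemma~\ref{lem:bounded}, the same is true for the layer topology. The nets $(\lambda_k(h_\alpha))$ lie in $B_1$, so (T1) shows that the two topologies have the same null nets in $B_n$. In both topologies, $g_\alpha\to g$ in $B_n$ is equivalent to $g_\alpha-g\to0$ in $B_{2n}$. Thus $\sigma$ induces the layer topology on each $B_n$, and the given topology on $A$.

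For $x\in B_n$ and $h\in G$ we have
\[
(x+h)^+=(x+c_n(h))^++(h-nu)^+,
\]
as one checks in $\R$ in the cases $h>n$, $|h|\leq n$, and $h<-n$. As $h\to0$, both $c_n(h)$ and $(h-nu)^+$ tend to $0$ by (T2). Since $c_n(h)\in B_n$, Lemma~\ref{lem:bounded} gives $(x+c_n(h))^+\to x^+$. Hence the positive part is continuous, and so are the lattice operations.

Suppose finally that $A$ is $T_0$ and $g\in\overline{\{0\}}$. Then $g$ and $0$ are topologically indistinguishable, and hence so are $L_k(g)$ and $L_k(0)$. Thus all $\lambda_k(g)$ vanish, and $g=0$.
\end{proof}

We can now prove the first representation theorem.

\begin{theorem}\label{thm:small}
Every topological MV-algebra $A$ has a tame lifting $\sigma$ with
\[
\chi(G,\sigma)=\chi(A),\qquad d(G,\sigma)=d(A),\qquad w(G,\sigma)=w(A).
\]
In particular, every metrizable MV-algebra is the unit interval of a metrizable $\ell$-group with strong unit.
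\end{theorem}

\begin{proof}
Let $\E_0$ be a basis of $\E$ of cardinality at most $\chi(A)$. By Proposition~\ref{prop:canonical-tame}, for each $E\in\E_0$ we can choose symmetric $\tau_G$-neighbourhoods $W_n^E$ of zero such that
\[
W_0^E\cap B_1\subseteq E,\qquad
W_{n+1}^E+W_{n+1}^E\subseteq W_n^E,\qquad
\bigcup_{f\in\Phi}f(W_{n+1}^E)\subseteq W_n^E.
\]
Their finite intersections form a basis at zero for a group topology $\sigma\subseteq\tau_G$ of character at most $\chi(A)$. The first condition and the inclusion $\sigma\subseteq\tau_G$ give (T1), and the third condition gives (T2). By Proposition~\ref{prop:tame-lifting}, $\sigma$ is a lifting, Hausdorff when $A$ is.

By~\eqref{eq:layers}, $G$ is a countable union of continuous images of finite powers of $A$. Hence $d(G,\sigma)\leq d(A)$ and $w(G,\sigma)\leq\chi(A)\cdot d(A)\leq w(A)$. The reverse inequalities hold because $A$ is a retract of $G$.
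\end{proof}

We turn to completeness. The aim is to show that the positive part preserves Cauchy nets, although it need not be uniformly continuous. The tool is a version of the circle $\R/M\Z$ that can be defined by equations over any MV-algebra. It is related to the winding $G/\Z u$ studied by Leloup~\cite{Leloup}, but it is a subspace of a finite power of $A$.

For $M\geq4$, with indices in $\Z/M\Z$, let
\[
S_M(A)=\Bigl\{z\in A^M:\sum_iz_i=u,\quad z_i\wedge z_j=0\text{ if }i-j\notin\{0,1,-1\}\Bigr\}.
\]
For $y,z\in S_M(A)$ define
\[
(y*z)_k=\sum_{i+j=k}m_{ij},\qquad
m_{ij}=\Bigl(\bigl((y_{i-1}+y_i)\wedge(z_j+z_{j+1})\bigr)-(y_{i-1}\vee z_{j+1})\Bigr)^+.
\]
Using~\eqref{eq:calculus}, put $\pi(g)=\bigl(\mathbf 1_{i+M\Z}(g)\bigr)_i$ for $g\in G$.

\begin{proposition}\label{prop:circle}
With the operation $*$ and the topology inherited from $A^M$, the set $S_M(A)$ is an abelian topological group. It is closed in $A^M$ if $A$ is Hausdorff. The map $\pi:G\to S_M(A)$ is a homomorphism, continuous for every tame topology, and $\pi(a)_1=a$ for $a\in A$.
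\end{proposition}

\begin{proof}
First let $(G,u)=(\R,1)$. For $i\in\Z$ and $\alpha\in[0,1]$, the vector $\pi(i+\alpha)$ has entries $1-\alpha$ and $\alpha$ at $i$ and $i+1$, and zeros elsewhere. Since $M\geq4$, every element of $S_M([0,1])$ has this form.

Let $y=\pi(i+\alpha)$ and $z=\pi(j+\beta)$. We always have $m_{i'j'}\leq y_{i'}\wedge z_{j'}$, so only four terms can be nonzero:
\[
\begin{aligned}
m_{ij}&=(1-\alpha-\beta)^+,& m_{i+1,j}&=\alpha\wedge(1-\beta),\\
m_{i,j+1}&=(1-\alpha)\wedge\beta,& m_{i+1,j+1}&=(\alpha+\beta-1)^+.
\end{aligned}
\]
The entries of $y*z$ at $i+j$, $i+j+1$, $i+j+2$ are therefore
\[
(1-\alpha-\beta)^+,\qquad 1-|\alpha+\beta-1|,\qquad(\alpha+\beta-1)^+.
\]
That is, $y*z=\pi(i+\alpha+j+\beta)$. Thus $S_M([0,1])$ is an abelian group with identity $\pi(0)$ and inversion $(z_i)_i\mapsto(z_{-i})_i$, and $\pi$ is a homomorphism onto it.

Closure under $*$, the group laws, and the algebraic assertions about $\pi$ on each $B_n$ are implications of the kind in Lemma~\ref{lem:transfer}. They therefore hold for every $A$. Continuity of the group operations and closedness follow from Lemma~\ref{lem:bounded}. Each $\mathbf 1_{i+M\Z}$ differs by a constant from a member of $\Phi$. Hence, for a tame topology, the homomorphism $\pi$ is continuous at zero, and so everywhere.
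\end{proof}

\begin{lemma}\label{lem:periodic}
Let $A$ be completely metrizable, let $\sigma$ be tame, and let $f:\Z\to\Z$ be periodic. Then $f$ takes Cauchy nets of $(G,\sigma)$ to convergent nets.
\end{lemma}

\begin{proof}
Let $M\geq4$ be a period of $f$. The group $S_M(A)$ is closed in $A^M$, so it is complete by Theorem~\ref{thm:klee}. If $(x_\alpha)$ is Cauchy, its image under the continuous homomorphism $\pi$ is Cauchy, and hence converges. So does $f(x_\alpha)=\sum_{i=0}^{M-1}f(i)\,\pi(x_\alpha)_i$.
\end{proof}

The next lemma says that a Cauchy net is eventually close to a bounded set.

\begin{lemma}\label{lem:tail}
Let $\sigma$ be tame, let $(x_\alpha)$ be a Cauchy net in $(G,\sigma)$, and let $V$ be a zero-neighbourhood. There is $n\geq1$ such that $t_n(x_\alpha)\in V$ for all sufficiently large $\alpha$.
\end{lemma}

\begin{proof}
By (T2), choose a zero-neighbourhood $W$ with $t_n(W+W+W)\subseteq V$ for all $n$. Choose $\alpha_1$ such that $a:=x_{\alpha_1}$ satisfies $x_\alpha-a\in W$ for $\alpha\geq\alpha_1$. The map
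\[
\kappa(h)=(a\wedge|h|)\vee(-|h|)
\]
is continuous by Proposition~\ref{prop:tame-lifting}, and $\kappa(0)=0$. So there is a zero-neighbourhood $W'\subseteq W$ with $\kappa(W')\subseteq W$. Choose $\alpha_2\geq\alpha_1$ such that $x_\alpha-x_{\alpha_2}\in W'$ for $\alpha\geq\alpha_2$, and put $b=x_{\alpha_2}-a\in W$.

Take $m$ with $a,b\in B_m$, and put $n=3m$. For every $h\in G$,
\[
t_n(a+b+h)=t_n(\kappa(h)+b+h).
\]
Indeed, in $\R$ either $|h|\geq m$ and $\kappa(h)=a$, or both arguments lie in $[-n,n]$ and both sides vanish. Taking $h=x_\alpha-x_{\alpha_2}$ with $\alpha\geq\alpha_2$ gives $t_n(x_\alpha)\in t_n(W+W+W)\subseteq V$.
\end{proof}

Combining these lemmas gives the second representation theorem.

\begin{theorem}[Complete lifting of Mundici equivalence]\label{thm:polish}
Let $A$ be a completely metrizable MV-algebra. There are a completely metrizable $\ell$-group $H$ and an element $u\geq0$ of $H$ such that $A=\Gamma(H,u)$ as a topological MV-algebra, $H_u$ is dense in $H$, and $w(H)=w(A)$.

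In particular, a topological MV-algebra is Polish if and only if it is the unit interval of a Polish $\ell$-group.
\end{theorem}

\begin{proof}
Let $\sigma$ be the metrizable tame lifting of Theorem~\ref{thm:small}, and let $H$ be the completion of the group $(G,\sigma)$. It is completely metrizable of weight $w(A)$.

For $n\geq1$ let $p_n\in\Phi$ be the function of period $3n$ with $p_n(j)=j^+$ for $|j|\leq n$ and $p_n(j)=2n-j$ for $n\leq j\leq2n$. Define $q_n\in\Phi$ by
\[
q_n(j)=p_n(j+n)-n\quad(j\geq0),\qquad q_n(j)=p_n(j-n)\quad(j\leq0).
\]
Checking the real cases $g>n$, $|g|\leq n$, and $g<-n$, we obtain
\begin{equation}\label{eq:approx}
g^+=p_n(g)+t_n(g)^+-q_n(t_n(g))\qquad(g\in G).
\end{equation}

Let $(x_\alpha)$ be a Cauchy net in $G$ and $V$ a symmetric zero-neighbourhood. Choose $W$ as in (T2). By Lemma~\ref{lem:tail} there is $n$ such that eventually $t_n(x_\alpha)\in W$. Then~\eqref{eq:approx} shows that eventually
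\[
x_\alpha^+-p_n(x_\alpha)\in V+V.
\]
The net $(p_n(x_\alpha))$ converges by Lemma~\ref{lem:periodic}. Hence $x_\alpha^+-x_\beta^+$ eventually lies in the five-fold sum of $V$. As $V$ was arbitrary, $(x_\alpha^+)$ is Cauchy.

The positive part therefore extends to a continuous map $H\to H$. Define $x\vee y=y+(x-y)^+$ and $x\wedge y=x-(x-y)^+$ on $H$. The $\ell$-group axioms are identities between continuous maps and hold on the dense subgroup $G$. So $H$ is a topological $\ell$-group.

We have $p_1(a)=a$ for $a\in A$. By Lemma~\ref{lem:periodic}, every Cauchy net in $A$ converges in $G$, and its limit lies in the closed subset $A$. Thus $A$ is closed in $H$, and
\[
\Gamma(H,u)=r(H)\subseteq\overline{r(G)}=A.
\]
Hence $\Gamma(H,u)=A$, and $H_u=G$ by~\eqref{eq:layers}. The converse in the last assertion holds because unit intervals are closed.
\end{proof}

\begin{remark}\label{rem:complete}
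\textup{(1)} The entourage~\eqref{eq:entourage} is $\{(a,b):a-b\in U^\triangle\}$. By Lemma~\ref{lem:bounded}, every lifting therefore induces on $A$ the uniformity of~\cite{XY}. Theorem~\ref{thm:polish} shows that a metrizable MV-algebra is canonically complete if and only if it is completely metrizable.

\textup{(2)} The construction of the complete $\ell$-group $H$ uses only that the groups $S_M(A)$ are complete. This also holds when $A$ is \v Cech-complete, since that property passes to finite powers and closed subspaces, and \v Cech-complete abelian groups are complete~\cite[Section~4.3]{AT}. So every \v Cech-complete MV-algebra is the unit interval of a complete $\ell$-group of the same character and weight.
\end{remark}

\section{Sharpness and applications}\label{sec:sharp}

Theorem~\ref{thm:polish} does not provide a strong unit, assumes metrizability, and involves choices. The first three subsections show that none of these features can be removed. The last one gives two applications.

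\subsection{Strong units and uniqueness of liftings}

We need one property of the canonical topology:
\begin{equation}\label{eq:mixed}
\begin{gathered}
\text{if }V_1,V_2,\ldots\text{ are $\tau_G$-neighbourhoods of zero,}\\
\text{then so is }\bigcap_{k\geq1}(B_k+V_k).
\end{gathered}
\end{equation}
To see this, choose zero-neighbourhoods $W_k\subseteq V_k$ with $W_{k+1}+W_{k+1}\subseteq W_k$. In an element of $\sum_i(W_i\cap B_1)$, the first $k$ summands add up to an element of $B_k$ and the others to an element of $W_k$.

The next proof adapts the usual completeness argument for inductive limits and for the mixed topologies of~\cite{Wiweger}.

\begin{proposition}\label{prop:complete}
For a Hausdorff topological MV-algebra $A$ the following are equivalent:
\begin{enumerate}
\item $A$ is the unit interval of a complete topological $\ell$-group;
\item each $B_n$ is a complete subset of $(G,\tau_G)$;
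\item $(G,\tau_G)$ is complete.
\end{enumerate}
\end{proposition}

\begin{proof}
Under (1), each $B_n$ is closed in the ambient group, hence complete. By Lemma~\ref{lem:bounded} all liftings agree on $B_{2n}$, so they have the same Cauchy nets and limits in $B_n$. This gives (2). Clearly (3) implies (1).

Assume (2), and let $\F$ be a Cauchy filter on $G$. Suppose that for each $n$ there are $F_n\in\F$ and a zero-neighbourhood $V_n$ with $F_n\cap(B_n+V_n)=\emptyset$. By~\eqref{eq:mixed}, some $F\in\F$ satisfies $F-F\subseteq\bigcap_k(B_k+V_{2k})$. Choose $k$ such that $F$ meets $B_k$. Then $F\subseteq B_{2k}+V_{2k}$, so $F\cap F_{2k}=\emptyset$, which is impossible.

Hence for some $n$ all the sets $(F+V)\cap B_n$, with $F\in\F$ and $V$ a zero-neighbourhood, are nonempty. They form a Cauchy filter basis on $B_n$. Its limit is a cluster point of $\F$, and therefore a limit of $\F$.
\end{proof}

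By Theorems~\ref{thm:small} and~\ref{thm:polish} and this proposition, a completely metrizable algebra has both a metrizable lifting and a complete lifting. We now decide when one lifting has both properties.

\begin{theorem}\label{thm:strong}
For a metrizable MV-algebra $A$ the following are equivalent:
\begin{enumerate}
\item $N=\{a\in A:a\odot a=0\}$ is a neighbourhood of $0$;
\item $A$ has exactly one lifting;
\item the canonical topology is metrizable.
\end{enumerate}
If $A$ is completely metrizable, they are also equivalent to:
\begin{enumerate}[start=4]
\item $A$ is the unit interval of a completely metrizable $\ell$-group with strong unit.
\end{enumerate}
\end{theorem}

\begin{proof}
Note that $N=\{a\in A:2a\leq u\}=\{a\in A:2na\in B_n\}$. So (1) holds as soon as some $B_n$ is a zero-neighbourhood in some lifting.

Assume (1). In any lifting, $\{g:|g|\wedge u\in N\}$ is a zero-neighbourhood, and it is contained in $B_1$ by Lemma~\ref{lem:transfer}. Since all liftings agree on $B_1$, we obtain (2). Theorem~\ref{thm:small} shows that (2) implies (3).

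Assume (3), and suppose that (1) fails. Then no $B_k$ is a zero-neighbourhood, so there is a sequence $g_k\to0$ with $g_k\notin B_k$. As $B_k$ is closed, there are zero-neighbourhoods $V_k$ with $g_k\notin B_k+V_k$. This contradicts~\eqref{eq:mixed}.

Let $A$ be completely metrizable. Then $\tau_G$ is complete, so (3) implies (4). Under (4), the Baire category theorem gives some $B_n$ an interior point. Then $B_{2n}\supseteq B_n-B_n$ is a zero-neighbourhood, and (1) follows.
\end{proof}

Condition (1) fails for $\{0,1\}^{\N}$ and $[0,1]^{\N}$. Thus a strong unit cannot be required in Theorem~\ref{thm:polish}, even for compact algebras.

\subsection{Complete algebras of uncountable weight}

In view of Remark~\ref{rem:complete}, one might expect every canonically complete MV-algebra to be the unit interval of a complete $\ell$-group. This fails at the first uncountable cardinal.

\begin{theorem}\label{thm:aleph1}
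There is a canonically complete MV-algebra of weight $\aleph_1$ that has no topological MV-embedding into the unit interval of a complete topological $\ell$-group.
\end{theorem}

\begin{proof}
Let $x_\alpha$, $\alpha<\omega_1$, be the coordinate functions on $X=[0,2]^{\omega_1}$. Let $G$ be the $\ell$-subgroup of $\R^X$ generated by them and by the strong unit $u=1$, and put $A=[0,u]$. Let $G_\gamma$ be the countable $\ell$-subgroup generated by $u$ and the $x_\alpha$ with $\alpha<\gamma$. By Lemma~\ref{lem:transfer}, if $T$ has strong unit $v$, any assignment of values in $[0,2v]$ to the $x_\alpha$ extends to a unit-preserving $\ell$-homomorphism $G\to T$.

\smallskip
\emph{Step 1: the topology.}
Call a decreasing family $(Q_\gamma)_{\gamma<\omega_1}$ of $\ell$-subgroups of $G$ \emph{admissible} if, for each $\gamma$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $x_\alpha-x_\beta\in Q_\gamma$ whenever $\alpha,\beta\geq\gamma$;
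\item $h\wedge a\in Q_\gamma$ whenever $h\in Q_\gamma$ and $0\leq a\in G_\gamma$.
\end{enumerate}
Let $(R_\gamma)$ be the termwise intersection of all admissible families; it is admissible. Give $G$ the group topology with the $R_\gamma$ as a basis at zero. For $x\in G_\gamma$ and $h\in R_\gamma$ we have
\[
(x+h)^+-x^+=h^+-(h^+\wedge x^-)-(h^-\wedge x^+)\in R_\gamma,
\]
the identity being checked in $\R$. So $G$ is a topological $\ell$-group. We give $A$ the subspace topology.

Let $e_\delta$ be the unit-preserving endomorphism with $e_\delta(x_\alpha)=x_{\min(\alpha,\delta)}$. It retracts $G$ onto $G_{\delta+1}$, and $e_\gamma e_\delta=e_\gamma$ for $\gamma\leq\delta$. The family $(\ker e_\gamma)$ is admissible. For fixed $\delta$, so is the family equal to $e_\delta^{-1}(R_\gamma)$ for $\gamma\leq\delta$ and to $\ker e_\delta$ for $\gamma>\delta$. By minimality,
\begin{equation}\label{eq:retractions}
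e_\delta(R_\delta)=0,\qquad e_\delta(R_\gamma)\subseteq R_\gamma\quad(\gamma\leq\delta).
\end{equation}
Every element of $G$ is fixed by some $e_\delta$, so $G$ is Hausdorff.

\smallskip
\emph{Step 2: a claim about terms.}
Let $s$ be an $\ell$-term in one variable with parameters from $G_\gamma$. Evaluating the parameters at $p\in X$ gives a piecewise affine function $s_p:\R\to\R$ with integer slopes. It depends only on the coordinates of $p$ below $\gamma$.

\smallskip
\textbf{Claim:}\quad If $\gamma\leq\delta<\delta'$ and $s(x_\delta)-s(x_{\delta'})\in R_\gamma$, then every $s_p$ is affine on $[0,2]$.

\smallskip
Fix $p\in X$ and $c\in(0,2)$. Order
\[
T=\R\oplus\bigoplus_{\gamma\leq\alpha<\omega_1}\Z\varepsilon_\alpha
\]
lexicographically, with $\R$ first and then the other summands in increasing order of $\alpha$. Take $\varepsilon_\delta$ negative and all other $\varepsilon_\alpha$ positive. Define $\theta:G\to T$ by $\theta(u)=1$, by $\theta(x_\alpha)=p_\alpha$ for $\alpha<\gamma$, and by $\theta(x_\alpha)=c+\varepsilon_\alpha$ for $\alpha\geq\gamma$. For $\beta\geq\gamma$ put
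\[
T_\beta=\Bigl\{\sum_{\alpha\geq\beta}n_\alpha\varepsilon_\alpha:\sum_\alpha n_\alpha=0\Bigr\}.
\]
Let $Q_\beta=\theta^{-1}(T_\beta)$ for $\beta\geq\gamma$, and $Q_\beta=G$ otherwise. These are $\ell$-subgroups because $T$ is totally ordered, and they decrease and satisfy (i). If $\beta\geq\gamma$ and $0\leq a\in G_\beta$, then $\theta(a)$ involves no $\varepsilon_\alpha$ with $\alpha\geq\beta$. So $\theta(a)$ is either zero or larger than every element of $T_\beta$. For $h\in Q_\beta$ it follows that $\theta(h\wedge a)\in\{0,\theta(h)\}$, which gives (ii). By minimality, $\theta(R_\gamma)\subseteq T_\gamma$.

Let $m_-$ and $m_+$ be the left and right derivatives of $s_p$ at $c$. Since $\varepsilon_\delta$ is a negative and $\varepsilon_{\delta'}$ a positive infinitesimal, induction on $s$ gives
\[
\theta(s(x_\delta))=s_p(c)+m_-\varepsilon_\delta,\qquad
\theta(s(x_{\delta'}))=s_p(c)+m_+\varepsilon_{\delta'}.
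\]
The difference lies in $T_\gamma$, so $m_-=m_+$. As $c$ was arbitrary, the claim follows.

\smallskip
\emph{Step 3: $A$ is canonically complete.}
Let $\F$ be a Cauchy filter on $A$. By Remark~\ref{rem:complete}(1), for each $\beta$ there is a coset $C_\beta$ of $R_\beta$ with $C_\beta\cap A\in\F$. These cosets decrease. By~\eqref{eq:retractions}, $e_\delta$ is constant on $C_\delta$, with some value $z_\delta\in A\cap G_{\delta+1}$. If $\delta\geq\beta$ is so large that $e_\delta$ fixes an element of $C_\beta$, then $e_\delta(C_\beta)\subseteq C_\beta$. Therefore
\begin{equation}\label{eq:cosets}
\text{for each $\beta$,}\quad z_\delta\in C_\beta\text{ for all sufficiently large }\delta.
\end{equation}

For a limit ordinal $\delta$, the element $z_\delta$ is a term in $x_\delta$ with parameters from $G_{\gamma(\delta)}$, for some $\gamma(\delta)<\delta$. By Fodor's lemma~\cite[Theorem~8.7]{Jech}, the regressive function $\gamma(\cdot)$ has a constant value $\gamma$ on an uncountable set. There are only countably many terms with parameters from $G_\gamma$. So for one such term $s$ and an unbounded set $S\subseteq(\gamma,\omega_1)$,
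\[
z_\delta=s(x_\delta)\qquad(\delta\in S).
\]
By~\eqref{eq:cosets}, two sufficiently large members of $S$ satisfy the hypothesis of the claim. Thus every $s_p$ is affine on $[0,2]$.

For $\delta\in S$ we have $s_p(p_\delta)=z_\delta(p)\in[0,1]$, and $p_\delta$ can be varied without changing $s_p$. Hence $s_p$ maps $[0,2]$ into $[0,1]$. Its slope is an integer, so it is zero. Thus $z_\delta=s(0)$ for all $\delta\in S$. By~\eqref{eq:cosets}, this element of $A$ lies in every $C_\beta$, and $\F$ converges to it.

\smallskip
\emph{Step 4: there is no embedding.}
The net $(x_\alpha)$ is Cauchy by (i). The net $(x_\alpha\wedge u)$ is not Cauchy, by the claim with $\gamma=0$ and $s(x)=x\wedge u$.

Suppose that $A$ embeds into $\Gamma(H,v)$ with $H$ complete. The embedding extends to an injective $\ell$-homomorphism $G\to H$, and the topology that $H$ induces on $G$ is a lifting of $A$. By Lemma~\ref{lem:bounded}, it has the same Cauchy nets in $B_2$ as the topology of Step~1. So $(x_\alpha)$ converges in $H$. Then $(x_\alpha\wedge u)$ converges in $H$ and is Cauchy, a contradiction.

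Finally, $G$ has cardinality $\aleph_1$ and character at most $\aleph_1$, so $w(A)\leq\aleph_1$. If $A$ were first countable, its complete uniformity would be metrizable, and Theorem~\ref{thm:polish} would contradict Step~4. Hence $w(A)=\aleph_1$.
\end{proof}

\subsection{Functoriality}

The canonical lifting is a fully faithful functor, left adjoint to $\Gamma$ \cite[Theorem~2.12]{JZY}. Metrizable liftings cannot be chosen functorially.

\begin{theorem}\label{thm:nofunctor}
Let $C=\{0,1\}^{\N}$. There is a Polish Boolean algebra $A$ such that, for every metrizable lifting of $C$ and every lifting of $A$, some continuous homomorphism $\varphi:C\to A$ has a discontinuous extension $\Xi(\varphi)$.

Consequently, there is no functor $\Lambda$ from Polish MV-algebras to metrizable $\ell$-groups with a distinguished positive element such that $\Gamma\Lambda\cong\mathrm{id}$.
\end{theorem}

\begin{proof}
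Let $X$ be the union of the blocks $X_k=\{k\}\times\{1,\ldots,k\}^2$, $k\geq2$. For $Y\subseteq X$, regard $Y\cap X_k$ as a $k\times k$ matrix $Y_k$ over $\mathbb F_2$, and put
\[
\nu_k(Y)=\frac{\log(1+\operatorname{rank}Y_k)}{\log k},\qquad
\|Y\|=\sup_k\nu_k(Y).
\]
Rank is subadditive for sums and submultiplicative for entrywise products. So both $\nu_k(Y\mathbin{\triangle}Z)$ and $\nu_k(Y\cap Z)$ are at most $\nu_k(Y)+\nu_k(Z)$. Hence
\[
A=\{Y\subseteq X:\nu_k(Y)\to0\},
\]
which contains $X$, is a Boolean algebra. Under the metric $\|Y\mathbin{\triangle}Z\|$ it is the $c_0$-sum of a sequence of finite metric groups, and so a Polish group.

Intersection is biadditive for $\triangle$ and continuous at $(\emptyset,\emptyset)$. To see that it is continuous, it remains to check that $Y\cap Z\to\emptyset$ as $Z\to\emptyset$, for fixed $Y\in A$. If $\|Z\|<\log2/\log K$, then $Z$ misses $X_k$ for all $k\leq K$, and so
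\[
\|Y\cap Z\|\leq\|Z\|+\sup_{k>K}\nu_k(Y).
\]
Thus $A$ is a Polish Boolean algebra.

Identify $C$ with the power set of $\N$, and fix a metrizable lifting of $C$. Since $\mathbf 1_{\{j\}}\to0$, we can choose distinct integers $j(k,i)$, for $k\geq2$ and $1\leq i\leq k$, so large that
\[
h_k:=\sum_{i=1}^ki\,\mathbf 1_{\{j(k,i)\}}\longrightarrow0.
\]
Define Boolean homomorphisms by
\[
\varphi(S)=\{(k,i,i'):j(k,i)\in S\},\qquad
\psi(S)=\{(k,i,i'):j(k,i')\in S\}.
\]
All blocks of these sets have rank at most one, so $\varphi$ and $\psi$ take values in $A$. If $S$ contains no $j(k,i)$ with $k<K$, both images have norm at most $\log2/\log K$. Hence $\varphi$ and $\psi$ are continuous.

If both extensions were continuous for some lifting of $A$, then
\[
|\Xi(\varphi)h_k-\Xi(\psi)h_k|\wedge u\longrightarrow0\quad\text{in }A.
\]
But this element is the set $\{(k,i,i'):i\neq i'\}$. Its matrix differs from the identity by a matrix of rank one, so it has rank at least $k-1$. Its norm is therefore at least $1$, a contradiction.

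A functor $\Lambda$ as in the statement would induce metrizable liftings of $C$ and $A$ for which all such extensions are continuous.
\end{proof}

There is still an equivalence of categories, once the different choices are identified. Let $\mathcal P$ be the category of pairs $(H,u)$, where $H$ is a Polish $\ell$-group, $u\geq0$, and $H_u$ is dense. Its morphisms are the continuous unit-preserving $\ell$-homomorphisms. Let $\mathcal W$ be the class of morphisms that restrict to homeomorphisms of unit intervals.

\begin{theorem}\label{thm:localization}
The functor $\Gamma$ induces an equivalence between the localization $\mathcal P[\mathcal W^{-1}]$ and the category of Polish MV-algebras with continuous homomorphisms.
\end{theorem}

\begin{proof}
Essential surjectivity is Theorem~\ref{thm:polish}. Let $\varphi:\Gamma(H,u)\to\Gamma(K,v)$ be a continuous homomorphism. Let $N_\varphi$ be the closure in $H\times K$ of the graph of $\Xi(\varphi)$, with unit $(u,v)$ and projections $p_\varphi,q_\varphi$. This is an object of $\mathcal P$. By continuity of $r$, its unit interval is the closure of the graph of $\varphi$, which is already closed. Thus $p_\varphi\in\mathcal W$, and $\Gamma$ takes the morphism $[\varphi]:=q_\varphi p_\varphi^{-1}$ of the localization to $\varphi$.

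Let $p:N\to H$ and $q:N\to K$ be morphisms of $\mathcal P$ with $\Gamma q=\varphi\circ\Gamma p$. The unit interval of $N$ generates a dense subgroup, so $(p,q)$ maps $N$ into $N_\varphi$. Hence
\begin{equation}\label{eq:roof}
q=[\varphi]\,p\quad\text{in }\mathcal P[\mathcal W^{-1}].
\end{equation}
In particular, $[\Gamma q]=q$ for every morphism $q$ of $\mathcal P$.

Now let $\psi:\Gamma(K,v)\to\Gamma(K',v')$ be a continuous homomorphism, and put $\xi=\psi\circ\Gamma q_\varphi$. Two applications of~\eqref{eq:roof} give
\[
[\psi\varphi]\,p_\varphi p_\xi=q_\xi=[\psi]\,q_\varphi p_\xi=[\psi][\varphi]\,p_\varphi p_\xi.
\]
Since $p_\varphi p_\xi\in\mathcal W$, we get $[\psi\varphi]=[\psi][\varphi]$. It follows that $[\Gamma m]=m$ also for inverses of members of $\mathcal W$, and hence for every morphism $m$ of the localization. So $\Gamma$ is fully faithful on the localization.
\end{proof}

\subsection{Riesz MV-algebras and automatic continuity}

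A \emph{topological Riesz MV-algebra} is a topological MV-algebra that is the unit interval of a Riesz space and has jointly continuous multiplication by scalars in $[0,1]$. By~\cite[Proposition~3.6]{JZY}, its canonical topology is a linear topology.

\begin{corollary}
Every completely metrizable topological Riesz MV-algebra is the unit interval of a completely metrizable topological Riesz space of the same weight.
\end{corollary}

\begin{proof}
Since $\tau_G$ is linear, the sets $W_n^E$ in the proof of Theorem~\ref{thm:small} are absorbing and can be chosen balanced. Then $\sigma$ is linear, and its completion $H$ in Theorem~\ref{thm:polish} is a topological vector space. The identity $(\mu x)^+=\mu x^+$ for real $\mu\geq0$ extends to $H$ by continuity.
\end{proof}

Unlike the metrizable liftings, the circle groups are functorial. This lets us transfer results on homomorphisms of Polish groups.

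\begin{corollary}
Every Borel homomorphism between Polish MV-algebras is continuous. Every continuous bijective homomorphism between them is a homeomorphism.
\end{corollary}

\begin{proof}
A Borel homomorphism $\varphi:A\to A'$ acts coordinatewise as a Borel map $\varphi_*:S_4(A)\to S_4(A')$. This is a group homomorphism, because $*$ is given by $\ell$-terms. Borel homomorphisms between Polish groups are continuous~\cite[Theorem~9.10]{Kechris}. By Proposition~\ref{prop:circle}, $\varphi(a)=\varphi_*(\pi(a))_1$ is then continuous in $a$. The second assertion follows because a continuous bijection between Polish spaces has a Borel inverse~\cite[Theorem~15.1]{Kechris}.
\end{proof}

\section{Conclusion and future directions}\label{sec:conclusion}

The representation theorem of Jia, Zhao, and Yang holds with no increase in character, density, or weight (Theorem~\ref{thm:small}). For completely metrizable algebras the ambient group can also be made complete (Theorem~\ref{thm:polish}). Theorems~\ref{thm:strong}, \ref{thm:aleph1}, and~\ref{thm:nofunctor} show that one cannot in addition require a strong unit, cover all canonically complete algebras, or make the construction functorial.

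Two questions about non-metrizable algebras are left open. First, if $A$ satisfies the conditions of Proposition~\ref{prop:complete}, can the complete group be chosen with character $\chi(A)$? The answer is positive when $A$ is metrizable or \v Cech-complete. It is also positive when $\chi(A)^{\aleph_0}=\chi(A)$, since the canonical topology then has that character. Second, which non-metrizable algebras have a unique lifting? The proof of Theorem~\ref{thm:strong} shows that its condition~(1) is always sufficient, but we have no intrinsic characterization.

\end{document}
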